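\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ee}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title{On the capacity of random wireless networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place $n$ independent uniform nodes on a sphere of unit area and give each a random destination. The nodes relay traffic using a common range $r$, and a transmission succeeds when every other transmitter is at distance at least $(1+\Delta)r$ from its receiver. Gupta and Kumar showed in 2000 that the largest rate $\lambda_n$ which can be offered to all nodes has order $1/\sqrt{n\ln n}$, with different constants in their upper and lower bounds. We close this gap. For every $\Delta>0$ we prove that $\lambda_n\sqrt{n\ln n}\to4\tau$ in probability, where $\tau$ is the optimal density in a packing problem for directed segments in the plane. We also solve this packing problem for all $\Delta\ge\sqrt2-1$, and the limit is then $8/\sqrt{(D^2-1)(3D^2+1)}$ with $D=1+\Delta$. For smaller $\Delta$ this expression is correct to within a factor $2/\sqrt3$.
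\end{abstract}

\section{Introduction and statement of results}

We begin by describing the network model and a packing constant associated with it. Next we state our results and compare them with earlier work. We then explain the connection with fractional colouring, on which the proofs are based, and outline the rest of the paper.

\subsection{Some definitions and notation: $G_n$, $\lambda_n$ and $\tau$}

Fix $\Delta>0$, and write
\[
D:=1+\Delta,\qquad s:=\sqrt{D^2-1},\qquad \kappa:=\sqrt{(D^2-1)(3D^2+1)}.
\]
A \emph{link}, in the plane or on a sphere, is an ordered pair $(T,R)$ of distinct points, called its \emph{transmitter} and \emph{receiver}. Its length is the distance $d(T,R)$. A set of links is \emph{$(r,D)$-admissible} if all its links have length at most $r$, and
\[
d(T,R')\ge Dr\quad\text{for any two distinct links $(T,R)$, $(T',R')$ in the set.}
\]

Let $\Sph$ be the sphere of area 1 with its geodesic distance, and let $B(x;\rho)$ be the closed disc with centre $x$ and radius $\rho$. The mean distance between two independent uniform points of $\Sph$ is $\bar d=\sqrt\pi/4$. Let $X_1,\dots,X_n,Z_1,\dots,Z_n$ be independent uniform points of $\Sph$. The $X_i$ are the \emph{nodes}, and the \emph{destination} $Y_i$ of $X_i$ is the node nearest to $Z_i$. The random geometric graph $G_n=G_n(r)$ has a link in each direction between any two nodes at distance at most $r$.

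A \emph{routing} specifies, for each $i$, a random walk in $G_n$ from $X_i$ to $Y_i$, with any distribution we like. Its \emph{load} $f(e)$ on a link $e$ is the expected total number of traversals of $e$ by the $n$ walks. A \emph{schedule} gives a time $t_A\ge0$ to each $(r,D)$-admissible set $A$ of links of $G_n$. The rate $\lambda$ is \emph{feasible} if there are a routing and a schedule with
\[
\sum_A t_A\le1\qquad\text{and}\qquad \lambda f(e)\le\sum_{A\ni e}t_A\quad\text{for every link } e.
\]
Let $\lambda(n,r)$ be the supremum of the feasible rates, or 0 if there is no routing. The \emph{throughput capacity} is
\[
\lambda_n:=\sup_{r>0}\lambda(n,r).
\]
This is the protocol model for random networks of Gupta and Kumar~\cite{GK}, written in terms of long-run averages and with the channel rate as the unit.

Finally, let $L(h,D)$ be the supremum of the total length of a $(1,D)$-admissible set of links in the square $[0,h]^2$. The \emph{link density} is
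\[
\tau=\tau(D):=\lim_{h\to\infty}L(h,D)/h^2 .
\]
We check in Lemma~\ref{lem:basic} that the limit exists. We write whp for `with probability tending to 1 as $n\to\infty$'. The letter $C$ denotes constants that depend only on $\Delta$. Constants hidden in $O(\cdot)$ may also depend on any other fixed parameters.

\subsection{Main results}

Our first theorem identifies the capacity asymptotically.

\begin{theorem}\label{thm:cap}
For every $\Delta>0$ we have $\lambda_n\sqrt{n\ln n}\to4\tau$ in probability.
\end{theorem}

Gupta and Kumar~\cite{GK} proved that there are absolute constants $c,c'>0$ such that whp
\[
\frac{c}{(1+\Delta)^2}\ \le\ \lambda_n\sqrt{n\ln n}\ \le\ \frac{c'}{\Delta^2}.
\]
Their theorem is the starting point of a large literature on scaling laws, surveyed by Xue and Kumar~\cite{XK}. Kulkarni and Viswanath~\cite{KV} gave a simpler proof of a lower bound of this order. Agarwal and Kumar~\cite{AK} improved the constants by finding larger exclusion regions around the links, and for optimally placed nodes they determined the transport capacity to within a factor $\sqrt8$. Ganti and Haenggi~\cite{GH} used subadditivity to obtain a limit for the transport capacity of random nodes, a quantity in which no destinations are prescribed. Franceschetti, Dousse, Tse and Thiran~\cite{FDTT} removed the logarithm in a different model of interference. We know of no earlier proof that $\lambda_n\sqrt{n\ln n}$ converges, for any value of $\Delta$.

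Theorem~\ref{thm:cap} comes from the following description of the rate as a function of the range. At the connectivity threshold the rate jumps from zero to its largest value, and after that it is proportional to $1/r$.

\begin{theorem}\label{thm:range}
Let $\Delta>0$, and let $r=r(n)\to0$.
\begin{enumerate}
\item If $\limsup\pi nr^2/\ln n<1$, then $\lambda(n,r)=0$ whp.
\item If $\liminf\pi nr^2/\ln n>1$, then $nr\,\lambda(n,r)\to4\tau/\sqrt\pi$ in probability.
\end{enumerate}
\end{theorem}

Part (i) is due to Gupta and Kumar. The main point of part (ii) is that it holds all the way down to the threshold. There the nodes leave holes of radius almost $r$, and yet the holes cost nothing to first order.

It remains to evaluate $\tau$. The next theorem is an analogue for links of Thue's theorem on the densest packing of equal discs.

\begin{theorem}\label{thm:pack}
The following hold for the link density.
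\begin{enumerate}
\item If $\Delta\ge\sqrt2-1$, then $\tau=2/\kappa$.
\item For every $\Delta>0$ we have $2/\kappa\le\tau\le2/(\sqrt3\,sD)$.
\end{enumerate}
\end{theorem}

The value $2/\kappa$ is attained by staggered rows of parallel unit links, with the direction reversed from each row to the next. The ratio of the two bounds in (ii) is $(1+\frac1{3D^2})^{1/2}<2/\sqrt3$.

\begin{corollary}
If $\Delta\ge\sqrt2-1$, then in probability
\[
\lambda_n\sqrt{n\ln n}\ \to\ \frac{8}{\sqrt{\Delta(2+\Delta)\bigl(3(1+\Delta)^2+1\bigr)}} .
\]
\end{corollary}

For example, if the interference range is twice the transmission range, then the limit is $8/\sqrt{39}\approx1.281$.

\subsection{Schedules as fractional colourings}

For a nonnegative function $f$ on the links of $G_n$, let $\chi^*(f)$ be the least value of $\sum_At_A$ over all schedules with $\sum_{A\ni e}t_A\ge f(e)$ for every $e$. This is the weighted fractional chromatic number of the graph of conflicts between links, as in Jain, Padhye, Padmanabhan and Qiu~\cite{JPPQ}. It is monotone, homogeneous and subadditive in $f$. A routing with load $f$ makes the rate $1/\chi^*(f)$ feasible.

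Our approach is the one that McDiarmid and M\"uller~\cite{MM} used for the chromatic number of a random geometric graph. They bound the fractional chromatic number from below by a weight function for the dual linear program. They bound it from above by rounding the points to small cells and averaging over shifted copies of a pattern. Randomness enters only through scan statistics, and in the dense regime the answer is given by a packing density.

Here the dual weight of a link is its length. Let $L_\Sph(r,D)$ be the supremum of the total length of an $(r,D)$-admissible set on $\Sph$. If $\lambda$ is feasible, then
\begin{equation}\label{eq:dual}
\lambda\sum_{i=1}^nd(X_i,Y_i)\ \le\ \sum_e\lambda f(e)\,\mathrm{length}(e)\ \le\ \sum_At_A\sum_{e\in A}\mathrm{length}(e)\ \le\ L_\Sph(r,D).
\end{equation}
This way of counting distance goes back to~\cite{GK}. To show that it is sharp we rotate a nearly optimal packing of links at random and round it to cells. Unlike in~\cite{MM}, the weights to be coloured are ours to choose. We use this freedom to steer the traffic around the places where the rounding fails.

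\subsection{Plan of proofs}

Section~\ref{sec:basic} collects deterministic facts about $\tau$ and $\chi^*$. In Section~\ref{sec:scan} we use scan statistics to show that the empty cells lie in small, well separated discs. Theorems~\ref{thm:cap} and~\ref{thm:range} are proved in Section~\ref{sec:cap}. Section~\ref{sec:pack}, which is independent of Sections~\ref{sec:scan} and~\ref{sec:cap}, contains the proof of Theorem~\ref{thm:pack}. We end with some open questions.

\section{The link density -- basic results}\label{sec:basic}

We write a link in the plane as $(m-a,m+a)$, and call $m$ its \emph{midpoint} and $a$ its \emph{half-vector}. Given two links, put $u=m'-m$ and $b=a+a'$. The two cross distances are $|u+b|$ and $|u-b|$. Hence a set of links is $(1,D)$-admissible if and only if all half-vectors have length at most $\frac12$ and every pair satisfies
\begin{equation}\label{eq:pair}
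|u|^2+|b|^2-2|u\cdot b|\ \ge\ D^2 .
\end{equation}
In this case $|b|\le1$, and so $|u|\ge s$.

\begin{lemma}\label{lem:basic}
The following hold for every $D>1$.
\begin{enumerate}
\item The transmitters of an $(r,D)$-admissible set are at distance at least $\Delta r$ from each other.
\item The limit defining $\tau(D)$ exists and is finite.
\item $\tau(D)\ge2/\kappa$.
\item The function $\tau$ is non-increasing and continuous.
\item $rL_\Sph(r,D)\to\tau(D)$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $d(T,T')\ge d(T,R')-d(T',R')\ge Dr-r$.

(ii) By (i), $L(h,D)=O(h^2)$ as $h\to\infty$. Placing squares of side $h$ with gaps of width $D$ between them gives $L(h',D)\ge\lfloor h'/(h+D)\rfloor^2L(h,D)$. So $\liminf_{h'}L(h',D)/h'^2\ge L(h,D)/(h+D)^2$ for every $h$, and the limit exists.

(iii) Let $g=\sqrt{D^2-s^2/4}=\frac12\sqrt{3D^2+1}$. Take the midpoints $(is+js/2,\,jg)$ for $i,j\in\mathbb Z$, and give those in row $j$ the half-vector $(0,(-1)^j/2)$. Two links in the same row have $u\cdot b=0$, $|b|=1$ and $|u|\ge s$. Two links in rows of opposite parity have $b=0$ and $|u|\ge D$. For any other pair, $|u\pm b|\ge2g-1\ge D$. So the set is admissible. It has one unit link per area $sg=\kappa/2$.

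(iv) Monotonicity is clear. Multiply all midpoints of a $(1,D)$-admissible set by $\mu>1$, keeping the half-vectors. Then
\[
\mu^2|u|^2+|b|^2-2\mu|u\cdot b|\ \ge\ \mu D^2-(\mu-1)|b|^2\ \ge\ 1+\mu s^2 .
\]
Hence $\tau(\sqrt{1+\mu s^2})\ge\mu^{-2}\tau(\sqrt{1+s^2})$ for all $s>0$ and $\mu>1$. Together with monotonicity this gives continuity.

(v) Let $\theta>0$ be small. Choose finitely many closed squares in the plane and smooth maps of them into $\Sph$, with disjoint images, such that the maps change distances by a factor of at most $1+\theta$ either way and the images cover area at least $1-\theta$.

For small $r$, any $(r/(1+\theta),(1+\theta)^2D)$-admissible sets in the squares together map to an $(r,D)$-admissible set on $\Sph$. Conversely, take an $(r,D)$-admissible set on $\Sph$. The links with both ends in a given image pull back to a $((1+\theta)r,(1+\theta)^{-2}D)$-admissible set. Every remaining link has its transmitter within distance $r$ of the uncovered region, so by (i) there are at most $(C\theta+o(1))r^{-2}$ such links. Therefore
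\begin{align*}
\liminf_{r\to0}rL_\Sph(r,D)&\ge(1-C\theta)\,\tau((1+\theta)^2D),\\
\limsup_{r\to0}rL_\Sph(r,D)&\le(1+C\theta)\,\tau((1+\theta)^{-2}D)+C\theta .
\end{align*}
Now let $\theta\to0$ and use (iv).
\end{proof}

Small loads can be scheduled greedily. The \emph{local load} of $f$ is the maximum, over all discs of radius $r$, of the sum of $f(e)$ over the links $e$ whose transmitter lies in the disc.

\begin{lemma}\label{lem:greedy}
If $f$ has local load at most $h$, then $\chi^*(f)\le Ch$.
\end{lemma}

\begin{proof}
Conflicting links have transmitters at distance at most $(D+1)r$. So a link and all the links that conflict with it have total load at most $Ch$. Taking the links one at a time, we can therefore give each link $e$ a subset of $[0,Ch]$ of measure $f(e)$ that avoids the subsets already given to conflicting links.
\end{proof}

\section{Proofs for scan statistics}\label{sec:scan}

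Throughout this section we fix $0<\eps<\frac13$ and $0<\eta\le\frac14$, and assume that
\begin{equation}\label{eq:range}
r\to0,\qquad \pi nr^2\ge(1+3\eps)\ln n .
\end{equation}

\subsection{Cells}

Take a maximal set of points of $\Sph$ at mutual distances at least $\eta r/2$, and partition $\Sph$ into their Voronoi regions, which we call \emph{cells}. Each cell has diameter at most $\eta r$ and, for large $n$, area at least $\eta^2r^2/6$. A cell is \emph{empty} if it contains no node. In each non-empty cell we choose one node as its \emph{representative}. Let $\Gamma_i$ be the great circle through $X_i$ and $Z_i$.

\begin{lemma}\label{lem:scan}
For each fixed $K$, the following hold whp.
\begin{enumerate}
\item The empty cells contained in any one disc of radius $Kr$ have total area less than $(1-\eps)\pi r^2$. In particular there are at most $k:=\lceil6\pi/\eta^2\rceil$ of them.
\item Every disc of radius $r$ contains at most $Cnr^2$ of the points $X_i$ and $Z_i$.
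\item Every disc of radius $r$ meets at most $Cnr$ of the circles $\Gamma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $O(r^{-2})=O(n)$ sets of cells that fit inside a disc of radius $Kr$, because after one cell has been chosen only $O(1)$ others are available. If such a set has area at least $(1-\eps)\pi r^2$, then the probability that it contains no node is at most
\[
\exp(-(1-\eps)\pi nr^2)\le n^{-(1-\eps)(1+3\eps)}\le n^{-1-\eps}.
\]
This proves (i). For (ii) and (iii), choose $O(r^{-2})$ discs of radius $2r$ so that every disc of radius $r$ lies in one of them. For each of these discs the two counts are binomial, with means at most $Cnr^2$ and $Cnr$. By~\eqref{eq:range} and the Chernoff bound, after increasing $C$ each count exceeds the stated bound with probability at most $n^{-2}$.
\end{proof}

It matters that $k$ does not depend on $K$. Note also that, by (i) with $K=2$, whp
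\begin{equation}\label{eq:dest}
d(Y_i,Z_i)\le2r\quad\text{for all } i,
\end{equation}
since otherwise all cells meeting $B(Z_i;r)$ would be empty.

\subsection{Obstacles}

\begin{lemma}\label{lem:obst}
For each $M\ge20$ there is a constant $K$ such that whp there is a family of discs $B(z;a)$, each with $r\le a\le Kr$, for which every empty cell lies in one of the discs and the enlarged discs $B(z;Ma)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $K=(2M+1)^{2k}$, and assume that Lemma~\ref{lem:scan}(i) holds for this $K$. Start with one disc of radius $r$ around each empty cell. Whenever two enlarged discs $B(z;Ma)$ and $B(z';Ma')$ meet, where $a\ge a'$, replace $B(z;a)$ and $B(z';a')$ by $B(z;(2M+1)a)$, which contains both. A disc formed from $j$ of the original discs has radius at most $(2M+1)^{j-1}r$ and contains at least $j$ empty cells. The first disc with $j>k$ would have $j\le2k$, and would contradict Lemma~\ref{lem:scan}(i). So $j\le k$ throughout, and the process ends with the required family.
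\end{proof}

We call these discs $B(z;a)$ \emph{obstacles}. A point that lies in no obstacle is \emph{clear}; its cell is non-empty. A curve consisting of clear points can be \emph{tracked} by a walk in $G_n$, as follows. Divide the curve into as few arcs as possible of equal length at most $r/2$. Then pass through the representatives of the cells of the ends of these arcs, skipping repetitions. Each step has length at most $r/2+2\eta r\le r$.

\begin{lemma}\label{lem:short}
Suppose that $\eta$ is sufficiently small in terms of $\eps$. For each $K_1$ there is a constant $K_2$ such that whp any two nodes at distance at most $K_1r$ are joined by a path of at most $K_2$ links.
\end{lemma}

\begin{proof}
Take the obstacles given by Lemma~\ref{lem:obst} for $M=20$. We first show that no component of $G_n$ lies inside an obstacle, by a standard argument (see Penrose~\cite{Pen}). Suppose that some component does. Map the concentric disc of radius $(K+2)r$ to the plane, changing distances by a factor $1+o(1)$. Let $p$ and $q$ be the leftmost and rightmost points of the image of the component. The open half-discs of radius $(1-\eta)r$ to the left of $p$ and to the right of $q$ are disjoint, and contain no image of a node. The cells that map into them are therefore empty, and have total area at least $(\pi-C\eta)r^2$. For small $\eta$ this contradicts Lemma~\ref{lem:scan}(i), applied with $K+2$.

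So from any node we can reach a clear node by a path that stays within distance $(2K+1)r$. Do this for both of the given nodes. Join the two clear nodes obtained by a geodesic, and divert it around each obstacle that it meets along a circle slightly larger than the obstacle. The resulting curve is clear, since the enlarged discs are disjoint. By tracking it, we see that the given nodes are connected in the subgraph of $G_n$ induced by a disc of radius $O(r)$. A shortest path in this subgraph has at most two nodes in each cell, so it has $O(1)$ links.
\end{proof}

\section{Proof of Theorems~\ref{thm:cap} and~\ref{thm:range}}\label{sec:cap}

\subsection{Upper bounds}

The greatest distance from a point of $\Sph$ to its nearest node tends to 0 in probability. Hence, by the law of large numbers,
\begin{equation}\label{eq:lln}
\frac1n\sum_{i=1}^nd(X_i,Y_i)\to\bar d=\frac{\sqrt\pi}4\quad\text{in probability.}
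\end{equation}
Together with~\eqref{eq:dual} and Lemma~\ref{lem:basic}(v), this gives the upper bound in Theorem~\ref{thm:range}(ii).

For completeness we prove part (i) as well. Define $r_t$ by $\pi nr_t^2=t\ln n$, and fix $0<t<1$. Let $p$ be the area of a disc of radius $r_t$, and let $I$ be the number of isolated nodes of $G_n(r_t)$. Then $\Ee I=n(1-p)^{n-1}=n^{1-t+o(1)}$. Treating separately the pairs of nodes at distance more than $2r_t$, we find
\[
\Ee I(I-1)\le n^2(1-2p)^{n-2}+4pn^2(1-p)^{n-2}=(1+o(1))(\Ee I)^2 .
\]
So whp there is an isolated node. Given the nodes, the probability that the first isolated node is its own destination is the area of its Voronoi region, which tends to 0 in probability. Thus
\begin{equation}\label{eq:zero}
\text{whp }\ \lambda(n,r)=0\ \text{ for all } r\le r_t ,
\end{equation}
and Theorem~\ref{thm:range}(i) follows.

\subsection{The lower bound in Theorem~\ref{thm:range}(ii)}

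Choose $\eps$ so that~\eqref{eq:range} holds for large $n$. Fix $0<\beta<\tau/2$ and $M\ge20$. We shall show that whp there is a routing whose load $f$ satisfies
\begin{equation}\label{eq:goal}
\chi^*(f)\ \le\ \Bigl(\frac{\bar d}{\tau-\beta}+\frac CM+o(1)\Bigr)nr .
\end{equation}
Since $\beta$ and $M$ are arbitrary, this gives the required bound.

By Lemma~\ref{lem:basic}, we may fix $\eta$ so small that Lemma~\ref{lem:short} applies and, for large $n$, there are links $(T_j,R_j)$ on $\Sph$ whose lengths $\ell_j$ satisfy
\[
\eta r\le\ell_j\le(1-2\eta)r,\qquad d(T_j,R_{j'})\ge(D+2\eta)r\ \ (j\ne j'),\qquad \Lambda:=\sum_j\ell_j\ge\frac{\tau-\beta}r .
\]
Indeed, apply parts (iv) and (v) with range $(1-2\eta)r$ and ratio $(D+2\eta)/(1-2\eta)$. Then discard the links shorter than $\eta r$, whose total length is at most $C\eta/r$ by part (i). We call this deterministic set of links the \emph{template}.

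\medskip\noindent\textbf{The main schedule.}
Let $g$ be a uniformly random rotation of $\Sph$. For cells $Q,Q'$ put
\[
\nu(Q,Q'):=\sum_j\mathbb P(gT_j\in Q,\ gR_j\in Q').
\]
For each $g$, at most one $j$ has $gT_j\in Q$ and $gR_j\in Q'$. Hence $\nu(Q,Q')\le1$.

If $Q$ and $Q'$ are distinct non-empty cells whose representatives are at distance at most $r$, we identify $(Q,Q')$ with the link between the representatives. In this way any function on pairs of cells defines a load on $G_n$, equal to zero on all other links.

Move both ends of each link $(gT_j,gR_j)$ to the representatives of their cells, dropping the link if one of these cells is empty or if they coincide. Each point moves by at most $\eta r$, so we obtain an $(r,D)$-admissible set of links of $G_n$. Let $t_A$ be the probability, over $g$, that this set is $A$. This schedule shows that
\begin{equation}\label{eq:nu}
\chi^*(\nu)\le1 .
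\end{equation}

\noindent\textbf{Straight routes.}
For each $i$, choose an index $j$ with probability $\ell_j/\Lambda$. Put \emph{marks} on the shortest arc from $X_i$ to $Z_i$ at distances $0,\ell_j,2\ell_j,\dots$ from $X_i$. A \emph{hop} is an ordered pair of consecutive marks. Let $F_i(Q,Q')$ be the number of hops from $Q$ to $Q'$, averaged over the choice of $j$, and let $F=\sum_iF_i$. A cell contains at most two of the marks, so $0\le F_i\le2$. The $F_i$ are independent, since $F_i$ depends only on $X_i$ and $Z_i$.

The law of $(X_i,Z_i)$ is invariant under rotations. So, given $j$ and $d(X_i,Z_i)$, each hop has the same law as $(gT_j,gR_j)$. There are at most $d(X_i,Z_i)/\ell_j$ hops. Therefore
\[
\Ee F(Q,Q')\le n\sum_j\frac{\ell_j}\Lambda\cdot\frac{\bar d}{\ell_j}\cdot\mathbb P(gT_j\in Q,\ gR_j\in Q')=\frac{n\bar d}\Lambda\,\nu(Q,Q')\le Cnr .
\]
By Bernstein's inequality, $F(Q,Q')$ exceeds its mean by more than $(nr)^{3/4}$ with probability at most $\exp(-\sqrt{nr}/C)$. Now $nr\ge\sqrt n$ for large $n$, and there are $O(n^2)$ pairs of cells. So whp this happens for no pair. The load that equals $(nr)^{3/4}$ on every link between representatives has local load $O((nr)^{3/4})$. Thus~\eqref{eq:nu} and Lemma~\ref{lem:greedy} show that whp
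\begin{equation}\label{eq:F}
\chi^*(F)\le\frac{n\bar d}\Lambda+o(nr)\le\Bigl(\frac{\bar d}{\tau-\beta}+o(1)\Bigr)nr .
\end{equation}

\noindent\textbf{Detours.}
Some marks fall in empty cells, so the straight routes need repair. A detour that hugged an obstacle would increase the load there by a constant factor. We therefore spread the detours over a wide annulus.

Take the obstacles given by Lemma~\ref{lem:obst} for our value of $M$, and fix $i$ and its marks. For each obstacle $B(z;a)$ that meets $\Gamma_i$, choose $\rho$ uniformly at random from $[Ma/3,2Ma/3]$, and delete the marks in $B(z;\rho)$. All surviving marks are clear. The marks deleted for one obstacle are consecutive, since a small disc is convex. A mark immediately before or after such a block lies in $B(z;\rho+r)\subseteq B(z;Ma)$. It therefore survives, because the enlarged discs are disjoint.

The walk for $i$ visits, in order, the representatives of the cells of the surviving marks. It consists of three kinds of pieces.

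\smallskip
(a) If two surviving marks form a hop, we use the link between their representatives, or no link if these coincide. The total load of such links is at most $F$.

\smallskip
(b) If two surviving marks are separated by a deleted block, we track the following curve between them. It runs along $\Gamma_i$ to the boundary of $B(z;\rho)$, then around this boundary, and then along $\Gamma_i$ to the second mark. All its points are at distance between $\rho$ and $\rho+r$ from $z$, so the curve is clear.

Consider any disc $B(x;r)$. One such detour uses at most $C$ links with transmitter in this disc. It uses none unless $|\rho-d(x,z)|\le3r$, an event of probability at most $18r/(Ma)$. This event also forces $x\in B(z;Ma)$, so only one obstacle can contribute. The boundary of that obstacle is covered by at most $Ca/r$ discs of radius $r$. By Lemma~\ref{lem:scan}(iii), it meets at most $Cna$ of the circles $\Gamma_i$. Hence the detours have local load at most
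\[
Cna\cdot\frac{r}{Ma}=\frac{Cnr}M .
\]

(c) It remains to join $X_i$ to the first of the representatives and the last of them to $Y_i$, or to join $X_i$ to $Y_i$ if no mark survives. By~\eqref{eq:dest}, in each case the two nodes are at distance at most $(2MK+5)r$. Lemma~\ref{lem:short} provides a path of $O(1)$ links, which lies within distance $O(r)$ of $X_i$ or $Z_i$. By Lemma~\ref{lem:scan}(ii), these paths have local load $O(nr^2)=o(nr)$.

\smallskip
Apply~\eqref{eq:F} to the pieces in (a), and Lemma~\ref{lem:greedy} to those in (b) and (c). Since $\chi^*$ is subadditive we obtain~\eqref{eq:goal}. This completes the proof of Theorem~\ref{thm:range}.\qed

\subsection{Completing the proof of Theorem~\ref{thm:cap}}

For fixed $t>1$, Theorem~\ref{thm:range}(ii) shows that $\lambda(n,r_t)\sqrt{n\ln n}\to4\tau/\sqrt t$ in probability. Letting $t$ decrease to 1 gives the lower bound.

Now fix $t<1$ and $\beta>0$. By Lemma~\ref{lem:basic}(v) there is an $r'>0$ such that $L_\Sph(r,D)\le(\tau+\beta)/r$ for all $r\le r'$. By Lemma~\ref{lem:basic}(i), $L_\Sph(r,D)$ is bounded for $r\ge r'$. So, for large $n$, we have $L_\Sph(r,D)\le(\tau+\beta)/r_t$ for all $r\ge r_t$. From~\eqref{eq:dual}, \eqref{eq:lln} and~\eqref{eq:zero} it follows that whp
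\[
\lambda_n\le\frac{\tau+2\beta}{n\bar d\,r_t}=\frac{4(\tau+2\beta)}{\sqrt{tn\ln n}} .
\]
Letting $t\to1$ and $\beta\to0$ finishes the proof.\qed

\section{Proof of Theorem~\ref{thm:pack}}\label{sec:pack}

The lower bound is Lemma~\ref{lem:basic}(iii). For the upper bounds it is enough to bound the number of links per unit area, since each link has length at most 1.

As in proofs of Thue's theorem, we use the Delaunay triangulation, here of the midpoints. We would like every triangle to have area at least $\kappa/4$, but this is false for some obtuse triangles. We shall write the total area as a sum over the edges with nonnegative coefficients, and then reduce the terms of the long edges. This moves area to the triangles that need it.

Until Section~\ref{sec:ell} we assume that $D\ge\sqrt2$, that is, $s\ge1$. Put
\[
E:=D^2+s^2=2D^2-1,\qquad H(x,y,z):=2(xy+yz+zx)-x^2-y^2-z^2 .
\]
By Heron's formula, a triangle with squared sides $x,y,z$ has area $\frac14\sqrt{H(x,y,z)}$. We shall use the identities
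\begin{equation}\label{eq:H}
H(x,y,z)=z(2x+2y-z)-(x-y)^2,\qquad \kappa^2=3D^4-2D^2-1=4s^2D^2-s^4 .
\end{equation}
We also need the Neuberg--Pedoe inequality~\cite{Ped}, in the following form. If $\theta_1,\theta_2,\theta_3$ are the angles of any triangle, and $x,y,z$ are positive with $H(x,y,z)>0$, then
\begin{equation}\label{eq:pedoe}
x\cot\theta_1+y\cot\theta_2+z\cot\theta_3\ \ge\ \sqrt{H(x,y,z)} .
\end{equation}
Equality holds when $x,y,z$ are the squares of the sides opposite $\theta_1,\theta_2,\theta_3$.

\begin{lemma}\label{lem:heron}
If $x,y\in[s^2,E]$ and $x+y\ge E$, then $H(x,y,D^2)\ge\kappa^2$.
\end{lemma}

\begin{proof}
Write $x+y=E+v$ and $t=|x-y|$. Then $v\ge0$, $t\le E+v-2s^2=1+v$ and $t\le D^2$. By~\eqref{eq:H},
\[
H(x,y,D^2)=\kappa^2+2D^2v-(t^2-1).
\]
If $t>1$, then $t^2-1=(t-1)(t+1)\le v(D^2+1)\le2D^2v$. If $t\le1$ there is nothing to prove.
\end{proof}

\subsection{Some lemmas on three links}

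Consider a $(1,D)$-admissible set of three links whose midpoints $m_1,m_2,m_3$ form a triangle. Let $a_1,a_2,a_3$ be the half-vectors. Let $\theta_i$ be the angle at $m_i$, and let the opposite side have length $u_i$ and unit direction $e_i$. For $\{i,j,k\}=\{1,2,3\}$ put
\[
b_i:=a_j+a_k,\qquad p_i:=|b_i\cdot e_i|,\qquad \delta_i:=D^2-u_i^2 .
\]
Then $|b_i|\le1$ and $u_i\ge s\ge1$, and~\eqref{eq:pair} becomes
\begin{equation}\label{eq:delta}
\delta_i\ \le\ |b_i|^2-2u_ip_i\ \le\ |b_i|^2-2p_i .
\end{equation}
We number the links so that $u_1\le u_2\le u_3$, and write $\gamma=\theta_3$ for the largest angle.

\begin{lemma}\label{lem:two}
We have $u_1u_2\ge sD\sin\gamma$ and $u_1^2+u_2^2\ge E-|\cos\gamma|$.
\end{lemma}

\begin{proof}
Write $a=a_3$. Since $b_1=a+a_2$ and $a-a_2=2a-b_1$, the parallelogram law gives
\[
|b_1|^2=2|a|^2+2|a_2|^2-|2a-b_1|^2\le2|a|^2+\tfrac12-4(a\cdot e_1)^2+2p_1 ,
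\]
where we have projected $2a-b_1$ on $e_1$ and used $|a\cdot e_1|\le\frac12$. By~\eqref{eq:delta}, it follows that $u_1^2\ge q(e_1)$ for the quadratic form
\[
q(e):=\bigl(E/2-2|a|^2\bigr)|e|^2+4(a\cdot e)^2 .
\]
In the same way $u_2^2\ge q(e_2)$. The eigenvalues of $q$ are $E/2\pm2|a|^2$. So $q$ is positive definite, with $\det q\ge(E^2-1)/4=s^2D^2$. The first claim follows from $q(e_1)q(e_2)\ge\det q\cdot\sin^2\gamma$.

If $e_i$ makes an angle $\varphi_i$ with $a$, then $q(e_i)=E/2+2|a|^2\cos2\varphi_i$. The second claim follows from
\[
\cos2\varphi_1+\cos2\varphi_2=2\cos(\varphi_1+\varphi_2)\cos(\varphi_1-\varphi_2)\ge-2|\cos\gamma| .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:three}
If the triangle is acute, then $|b_1|^2+|b_2|^2+|b_3|^2\le1+2(p_1+p_2+p_3)$.
\end{lemma}

\begin{proof}
Let $n_i$ be the outward unit normal of side $i$, and write $b_i=\alpha_in_i\pm p_ie_i$. Since the triangle is acute, $n_i\cdot n_j<0$ for $i\ne j$. Among the three real numbers $\alpha_i$ there are two with $\alpha_i\alpha_j\ge0$. For this pair,
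\[
b_i\cdot b_j\le\alpha_i\alpha_j\,n_i\cdot n_j+|\alpha_i|p_j+p_i|b_j|\le p_i+p_j .
\]
On the other hand, if $k$ is the third index, then
\[
|b_1|^2+|b_2|^2+|b_3|^2-2\,b_i\cdot b_j=|b_i-b_j|^2+|b_k|^2=|a_j-a_i|^2+|a_j+a_i|^2\le1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:area}
If $u_3^2<E$, then $H(u_1^2,u_2^2,u_3^2)\ge\kappa^2$.
\end{lemma}

\begin{proof}
Write $H$ for $H(u_1^2,u_2^2,u_3^2)$. The triangle is acute, since otherwise Lemma~\ref{lem:two} would give
\[
u_3^2=u_1^2+u_2^2+2u_1u_2|\cos\gamma|\ge E-|\cos\gamma|+2|\cos\gamma|\ge E .
\]
So Lemma~\ref{lem:three} applies, and $0<\cos\gamma\le\frac12$. We distinguish three cases.

\smallskip\noindent\emph{Case 1: $\delta_3\ge0$.}
Then all the $\delta_i$ are nonnegative. Their sum is at most 1, by~\eqref{eq:delta} and Lemma~\ref{lem:three}. Hence
\[
H=3D^4-2D^2\sum_i\delta_i+2\sum_{i<j}\delta_i\delta_j-\sum_i\delta_i^2\ \ge\ 3D^4-2D^2-1=\kappa^2 .
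\]

\noindent\emph{Case 2: $\delta_3<0$ and $u_1^2+u_2^2\ge E$.}
The function $z\mapsto H(u_1^2,u_2^2,z)$ is increasing for $z\le u_1^2+u_2^2$, and we have $D^2<u_3^2<u_1^2+u_2^2$. So $H\ge H(u_1^2,u_2^2,D^2)\ge\kappa^2$ by Lemma~\ref{lem:heron}.

\smallskip\noindent\emph{Case 3: $\delta_3<0$ and $u_1^2+u_2^2<E$.}
Put
\[
x:=E-u_1^2-u_2^2=\delta_1+\delta_2-1>0,\qquad y:=-\delta_3>0 .
\]
By~\eqref{eq:delta} and Lemma~\ref{lem:three} we have $x\le2p_3-|b_3|^2$. Since $u_3>D\ge\sqrt2$, it follows that
\begin{equation}\label{eq:xy}
y\ \ge\ 2u_3p_3-|b_3|^2\ \ge\ u_3(2p_3-|b_3|^2)\ \ge\ \sqrt2\,x .
\end{equation}

Suppose first that $\cos^2\gamma\le s^2/(8D^2)$. Then Lemma~\ref{lem:two} gives
\[
H=4u_1^2u_2^2\sin^2\gamma\ \ge\ 4s^2D^2\sin^4\gamma\ \ge\ 4s^2D^2(1-2\cos^2\gamma)\ \ge\ \kappa^2 .
\]

Now suppose that $\cos^2\gamma>s^2/(8D^2)$. The function $c\sqrt{1-c^2}$ is increasing on $[0,\frac12]$, and $s^2/(8D^2)<\frac18$. So $\sin\gamma\cos\gamma\ge\frac{\sqrt7\,s}{8D}$. By the cosine rule and Lemma~\ref{lem:two},
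\[
x+y=s^2-2u_1u_2\cos\gamma\ \le\ s^2-2sD\sin\gamma\cos\gamma\ \le\ \bigl(1-\tfrac{\sqrt7}4\bigr)s^2<0.34\,s^2 .
\]
By~\eqref{eq:xy} we have $y-x\ge(3-2\sqrt2)(x+y)>0.17\,(x+y)$. Hence $2s^2(y-x)\ge(x+y)^2$. Finally, $0\le u_2^2-u_1^2\le E-x-2s^2=1-x$, and so~\eqref{eq:H} gives
\[
H\ \ge\ (D^2+y)(3D^2-2-2x-y)-(1-x)^2=\kappa^2+2s^2(y-x)-(x+y)^2\ \ge\ \kappa^2 .\qedhere
\]
\end{proof}

Define the \emph{weight} of a segment of length $u$ to be
\[
w(u):=\begin{cases}u^2&\text{if } u^2<E,\\ D^2&\text{if } u^2\ge E.\end{cases}
\]
Thus $w(u)\le u^2$, and $w(u)\in[s^2,E]$ whenever $u\ge s$.

\begin{lemma}\label{lem:weights}
For any three links as above, $\sum_{i=1}^3w(u_i)\cot\theta_i\ge\kappa$.
\end{lemma}

\begin{proof}
If $u_3^2<E$, then the sum equals $\sqrt{H(u_1^2,u_2^2,u_3^2)}$ and we may apply Lemma~\ref{lem:area}. So let $u_3^2\ge E$, which means that $w(u_3)=D^2$. If $w(u_1)+w(u_2)\ge E$, then the result follows from~\eqref{eq:pedoe} and Lemma~\ref{lem:heron}.

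Otherwise $w(u_2)<E-s^2=D^2$, and so $w(u_i)=u_i^2$ for $i=1,2$. Then $u_1^2+u_2^2<E\le u_3^2$, so $\gamma$ is obtuse. Using the cosine rule, the sum equals
\[
2u_1u_2\sin\gamma-(u_3^2-D^2)\cot\gamma=\frac{2u_1u_2}{\sin\gamma}+(u_1^2+u_2^2-D^2)\,|\cot\gamma| .
\]
The last term is nonnegative, because $u_1^2+u_2^2\ge2s^2\ge D^2$. By Lemma~\ref{lem:two} and~\eqref{eq:H}, the first term on the right is at least $2sD\ge\kappa$.
\end{proof}

\subsection{Completing the proof of part (i)}

Take a $(1,D)$-admissible set of $N\ge1$ links in $[0,h]^2$, and repeat it with period $h+D$ in both coordinates. The resulting infinite set is admissible. Choose a Delaunay triangulation of its midpoints with the same periods. By counting angles, we see that it has $2N$ triangles per period.

For an edge $e$, let $\alpha_e$ and $\alpha_e'$ be the two angles opposite $e$. The empty circle property of the Delaunay triangulation gives $\alpha_e+\alpha_e'\le\pi$, and so $\cot\alpha_e+\cot\alpha_e'\ge0$. Four times the area of a triangle is $\sum_iu_i^2\cot\theta_i$. Summing over one period, and then using Lemma~\ref{lem:weights} for each triangle, we obtain
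\[
4(h+D)^2=\sum_e|e|^2(\cot\alpha_e+\cot\alpha_e')\ \ge\ \sum_ew(|e|)(\cot\alpha_e+\cot\alpha_e')\ \ge\ 2N\kappa .
\]
Hence $L(h,D)\le2(h+D)^2/\kappa$, and so $\tau\le2/\kappa$.\qed

\subsection{Proof of part (ii)}\label{sec:ell}

Now let $D>1$ be arbitrary. We use elliptical exclusion regions, an idea of Agarwal and Kumar~\cite{AK}. To each link $(T,R)$ of a $(1,D)$-admissible set attach the open ellipse $\{x:|x-T|+|x-R|<D\}$. These ellipses are disjoint, since a common point of two of them would give $|T-R'|+|T'-R|<2D$. Each of them contains an ellipse with semi-axes $D/2$ and $s/2$.

By a theorem of Fejes T\'oth~\cite{FT} (see also~\cite{PA}), no packing of congruent copies of a centrally symmetric convex disc is denser than its densest lattice packing. For an ellipse this density is $\pi/\sqrt{12}$. Applying this to a periodic set of links as above, we get
\[
\tau\le\frac{\pi/\sqrt{12}}{\pi sD/4}=\frac2{\sqrt3\,sD} .
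\]
This completes the proof of Theorem~\ref{thm:pack}.\qed

\section{Concluding remarks}

We have shown that the Gupta--Kumar law has a sharp constant for every $\Delta>0$, and we have found the constant in closed form for $\Delta\ge\sqrt2-1$. Two features of the optimal scheme are worth noting. The best range is asymptotically the smallest one that connects the network. Also, for these $\Delta$ the links can be scheduled in alternating rows, with receivers facing receivers and transmitters facing transmitters.

We have not evaluated $\tau$ exactly for $\Delta<\sqrt2-1$, though we conjecture that $\tau=2/\kappa$ there too. When $s$ is small, three consecutive links of a slightly bent row can form a Delaunay triangle with three short sides and very little area. Lemma~\ref{lem:weights} then fails, and it seems that area would have to be moved over longer distances.

Gupta and Kumar also consider nodes in a disc, and our theorems do not cover that case. On the sphere, symmetry makes geodesic routing load all places and directions equally, which is why~\eqref{eq:dual} is sharp. In a planar domain we expect the dual weight to vary with position, and the constant to involve the least possible congestion of the domain. It would also be interesting to know how $\lambda(n,r)$ rises from zero inside the window $\pi nr^2=(1+o(1))\ln n$.

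\end{document}
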